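\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\title[Obstructions over simply connected spaces]{Obstructions to the converse of the Soul Theorem over simply connected spaces}
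\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 57S15 (Primary), 55N91, 19L47, 57R18 (Secondary)}
\keywords{Non-negative sectional curvature, vector bundle, soul, orbifold, symmetric space, equivariant cohomology}

\begin{document}

\begin{abstract}
We show that the converse of the Soul Theorem fails for simply connected orbifolds, even after taking multiples of the bundle and stabilizing. For manifolds we obtain the same failure in the presence of symmetry. There are vector bundles over $(\s^3)^4$ no stabilized multiple of which carries a non-negatively curved metric with an isometric circle action that moves the soul. Over compact symmetric spaces we determine, up to multiples and stabilization, the normal bundles of souls invariant under a maximal torus of the isotropy group.

The proofs apply the rigidity of flat directions in a soul to fixed point sets, and then use localization. The question for manifolds without any symmetry assumption remains open.
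\end{abstract}

\maketitle

\section*{Introduction}

Cheeger and Gromoll \cite{CG72} proved that a complete open manifold of non-negative sectional curvature is diffeomorphic to the normal bundle of a closed totally geodesic submanifold, its soul. It is a long-standing problem to decide which bundles arise in this way.

\begin{ques*}
Let $E$ be a vector bundle over a closed non-negatively curved manifold $M$ with finite fundamental group. Does $E$ admit a complete metric of non-negative curvature? Does at least $qE\oplus\rr^k$ admit one, for some $q>0$ and $k\geq 0$?
\end{ques*}

Here $qE$ is the Whitney sum of $q$ copies of $E$, and we do not distinguish between a bundle and its total space. Throughout, curvature means sectional curvature and metrics are complete.

When the fundamental group is infinite, the Splitting Theorem leads to counterexamples, found by \"Ozaydin and Walschap \cite{OW94} and by Belegradek and Kapovitch \cite{BK01,BK03}. For finite fundamental group, the results in the literature are positive. Grove and Ziller \cite{GZ00} answered the first question for $\s^4$, and Shen \cite{She26} recently treated bundles of large rank over $\cc P^3$. The second question has a positive answer, with $q=1$, for all spheres \cite{Rig78} and for many other homogeneous spaces \cite{GA17,GAZ21}. Amann, Gonz\'alez-\'Alvaro and Zibrowius \cite{AGZ22} answered it for homogeneous spaces $G/H$ with $G,H$ connected and $\rk G-\rk H\leq 1$. They also answered it for cohomogeneity one manifolds with connected isotropy groups and singular orbits $G/K_\pm$ of codimension two, provided $\rk G-\rk K_\pm\leq 1$.

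The method of \cite{AGZ22} makes the stabilized bundle equivariant and then constructs an invariant metric. It is natural to try to remove the rank assumption by using a smaller group, for which more bundles are equivariant. We show that this meets a geometric obstruction. A simply connected space can contain fixed point sets with infinite fundamental group, and the rigidity behind \cite{OW94,BK01} is then felt along them.

For orbifolds such fixed point sets are part of the underlying structure, so no hypothesis on the metric is needed.

\begin{main}\label{thm:A}
Both questions have a negative answer for orbifolds.
\begin{enumerate}
\item There is a closed non-negatively curved orbifold, homeomorphic to $\s^4$ and with orbifold fundamental group $\zz_2$, which carries an orbifold vector bundle of rank four that admits no metric of non-negative curvature.
\item For every $m\geq 1$ there is a closed non-negatively curved orbifold of dimension $2m+6$ with trivial orbifold fundamental group, and an orbifold vector bundle $E$ over it, such that $qE\oplus\rr^k$ admits no metric of non-negative curvature for any $q>0$ and $k\geq 0$. The singular set of the base is $\s^1\times\s^3$, with local group $\zz_2$.
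\end{enumerate}
\end{main}

Part (1) contrasts with the theorem of Grove and Ziller for the manifold $\s^4$. In Part (2) the codimension of the singular set is arbitrarily large.

For manifolds, a single circle of isometries suffices. Neither the circle action nor the metric of the soul is prescribed, and the soul need not be the zero section.

\begin{main}\label{thm:B}
Let $X$ be a simply connected open manifold of non-negative curvature with the rational cohomology ring of $(\s^3)^r$. Suppose that a circle acts isometrically on $X$, preserves a soul $S$ and acts non-trivially on it. Then all Pontryagin and Euler numbers of the normal bundle of $S$ vanish.

In particular, let $X$ be one of the following manifolds:
\begin{enumerate}
\item $qE\oplus\rr^k$, where $E$ is a real vector bundle over $(\s^3)^4$ with $p_3(E)\neq 0$, and $q>0$, $k\geq 0$ are arbitrary;
\item an oriented bundle of rank six over $\s^3\times\s^3$ with non-zero Euler number.
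\end{enumerate}
Then, for any metric of non-negative curvature on $X$, every compact connected group of isometries fixes a soul pointwise.
\end{main}

Bundles as in (1) and (2) exist: pull back suitable bundles over $\s^{12}$ and $\s^6$ along maps of degree one. The manifold $(\s^3)^4$ is homogeneous. It also carries a cohomogeneity one action of $T^2\times SU(2)^3$ with connected isotropy groups and singular orbits of codimension two. Hence the rank assumptions in \cite[Theorems A(2) and C]{AGZ22} cannot be dropped by any construction that retains a circle action moving the soul.

For symmetric spaces we obtain a complete rational answer under a specific symmetry assumption. Let $M=G/K$ be a simply connected compact symmetric space, with $G$ simply connected, and let $T\subset K$ be a maximal torus. Write $\H_0(M)\subset\H^*(M;\rr)$ for the image of $\H^*(\B K;\rr)$.

\begin{main}\label{thm:C}
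For a real vector bundle $E$ over $M$ the following are equivalent.
\begin{enumerate}
\item The Pontryagin classes of $E$ lie in $\H_0(M)$.
\item Some $qE\oplus\rr^k$ with $q>0$ is a homogeneous vector bundle.
\item There are a non-negatively curved manifold with an isometric $T$-action, an invariant soul $S$ and a $T$-homotopy equivalence $f\colon S\to M$ such that the normal bundle of $S$ is isomorphic to $f^*(qE\oplus\rr^k)$ for some $q>0$ and $k\geq 0$.
\end{enumerate}
\end{main}

The implication (3)$\Rightarrow$(1) is not topological. The isotropy action is equivariantly formal, so by \cite[Section 2]{AGZ22} every bundle over $M$ has a stabilized multiple that is $K$-equivariant.

All equivariant bundles carry invariant metrics of non-negative curvature if the action is transitive, or of cohomogeneity one with singular orbits of codimension two \cite{GZ00,AGZ22}. For closed cohomogeneity one manifolds with singular orbits of higher codimension, obstructions to invariant metrics were found in \cite{GVWZ06}. The next statement concerns cohomogeneity two, and it survives stabilization.

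\begin{maincor}\label{cor:D}
For the linear cohomogeneity two action of $K=Spin(3)\times Spin(5)$ on $\s^3\times\s^5$ there is a $K$-vector bundle $E$ such that no $qE\oplus\rr^k$ with $q>0$ admits a metric of non-negative curvature invariant under a maximal torus of $K$.
\end{maincor}

These results fall short of deciding the Question for manifolds: we do not exclude metrics without symmetry on the bundles in Theorem~\ref{thm:B}. The distinction may be a real one. Hsiang and Kleiner \cite{HK89} excluded positively curved metrics with a Killing field on $\s^2\times\s^2$, and Brendle and Hung \cite{BH26} have since constructed a positively curved metric on that manifold.

\subsection*{Structure of the article}
In Section~\ref{sec:souls} we describe how flat directions in a soul constrain the equivariant characteristic classes of its normal bundle. In Section~\ref{sec:orbifolds} we construct the bundles of Theorem~\ref{thm:A}. Section~\ref{sec:cohomology} contains the localization arguments and the proofs of Theorems~\ref{thm:B} and~\ref{thm:C} and of Corollary~\ref{cor:D}.

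\section{Souls and non-negative curvature}\label{sec:souls}

In this section $X$ is a connected open manifold of non-negative curvature, $S$ is a soul and $\nu$ is its normal bundle. Cohomology has real coefficients unless stated otherwise.

\subsection{Preliminaries}
We use the following standard facts about souls.

\begin{theo}[Cheeger--Gromoll]\label{thm:soul}
\leavevmode
\begin{enumerate}
\item The soul $S$ is closed and totally geodesic, $X$ is diffeomorphic to $\nu$, and every plane spanned by a tangent vector and a normal vector of $S$ has curvature zero.
\item If a compact group $H$ acts isometrically on $X$, then $S$ can be chosen $H$-invariant. The inclusion $S\to X$ is then an $H$-homotopy equivalence.
\end{enumerate}
\end{theo}

See \cite[Sections 2, 3 and 6]{CG72}. For (2), one starts the soul construction from an invariant convex exhaustion function, and one averages a gradient-like vector field for the distance from $S$. The vanishing in (1) also follows from Perelman's flat strip theorem \cite{Per94}, whose proof only needs the distance non-increasing retraction onto $S$.

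The next lemma is known; compare \cite{OW94,SW90,Tap03}. We include the short proof. We write $R(a,b,c,d)=\langle R(a,b)c,d\rangle$ and $k(a,b)=R(a,b,b,a)$, and we denote the curvature of the normal connection by $R^\nu$.

\begin{lemma}\label{lem:flat}
If $Y,Z\in T_pS$ satisfy $k(Y,Z)=0$, then $R^\nu(Y,Z)=0$.
\end{lemma}

\begin{proof}
Let $U,V\in\nu_p$ and put $\beta=R(Y,U,V,Z)$. The function $k$ vanishes on $T_pS\times\nu_p$. Polarizing in both variables gives $R(Y,V,U,Z)=-\beta$. The first Bianchi identity then gives $R(Y,Z,V,U)=2\beta$.

Since $S$ is totally geodesic, $R$ vanishes whenever three arguments are tangent to $S$ and one is normal. Hence $k(Y+sU,Z+sV)$ has no constant or linear term in $s$. Its quadratic coefficient is
\begin{multline*}
R(U,V,Z,Y)+R(Y,Z,V,U)+R(U,Z,V,Y)+R(Y,V,Z,U)\\
=2\beta+2\beta+\beta+\beta .
\end{multline*}
Non-negative curvature gives $\beta\geq 0$, and replacing $U$ by $-U$ gives $\beta=0$. By the Ricci equation, $\langle R^\nu(Y,Z)V,U\rangle=R(Y,Z,V,U)=0$.
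\end{proof}

\subsection{Basic classes}
Let $F$ be a closed connected manifold of non-negative curvature, and let $a=b_1(F)$. By Bochner's theorem, the harmonic one-forms on $F$ are parallel. Choose an orthonormal basis $y_1,\dots,y_a$ of them, with dual vector fields $Z_1,\dots,Z_a$.

We call a cohomology class \textbf{basic} if it is represented by a closed form that is annihilated by all contractions $\iota_{Z_i}$. The basic classes form a graded subalgebra $B(F)\subset\H^*(F)$.

\begin{lemma}\label{lem:splitting}
Multiplication defines an isomorphism of graded algebras
\[
\Lambda\langle y_1,\dots,y_a\rangle\otimes B(F)\longrightarrow\H^*(F).
\]
In particular, $B(F)=\H^0(F)$ if $F$ is homotopy equivalent to a torus.
\end{lemma}

\begin{proof}
As $Z_i$ is parallel, the contraction $\iota_{Z_i}$ and its adjoint $y_i\wedge{}$ commute with the Hodge Laplacian. They therefore commute with the harmonic projection. So a class is basic exactly when its harmonic representative is annihilated by all $\iota_{Z_i}$.

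Every form has a unique expansion $\alpha=\sum_I y_I\wedge\alpha_I$ in which the forms $\alpha_I$ are annihilated by all $\iota_{Z_i}$. Each $\alpha_I$ is obtained from $\alpha$ by a combination of the operators $\iota_{Z_i}$ and $y_i\wedge{}$. Thus $\alpha$ is harmonic if and only if all $\alpha_I$ are, which proves the isomorphism. The last assertion follows by counting dimensions.
\end{proof}

Now let a torus $T$ act isometrically on $X$ and preserve $S$. Every component $F$ of the fixed point set $S^T$ is closed and totally geodesic, hence non-negatively curved. Moreover, $\H_T^*(F)=\H^*(\B T)\otimes\H^*(F)$. The following proposition is the only geometric input in Section~\ref{sec:cohomology}.

\begin{prop}\label{prop:basic}
Let $c_T\in\H^*_T(S)$ be a polynomial in the equivariant Pontryagin classes of $\nu$ and, if $\nu$ is oriented, its equivariant Euler class. Then
\[
c_T|_F\in\H^*(\B T)\otimes B(F)
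\]
for every component $F$ of $S^T$.
\end{prop}

\begin{proof}
The normal connection is $T$-invariant, so it can be used in equivariant Chern--Weil theory \cite[Chapter 7]{BGV92}. In the Cartan model, $c_T|_F$ is represented by
\[
\xi\longmapsto P\bigl(R^\nu|_F+\mu(\xi)\bigr),\qquad \xi\in\mathfrak t .
\]
Here $P$ is an invariant polynomial, and the endomorphism $\mu(\xi)$ of $\nu|_F$ is, up to sign, the infinitesimal action of $\xi$ on the fibres. Since $T$ acts trivially on $F$, each coefficient of this polynomial in $\xi$ is a closed form on $F$.

Let $Z$ be a parallel vector field on $F$. Then $k(Z,Y)=0$ for all $Y$ tangent to $F$, because $F$ is totally geodesic. Lemma~\ref{lem:flat} gives $\iota_Z(R^\nu|_F)=0$. As $\mu(\xi)$ has degree zero, $\iota_Z$ annihilates all the coefficients.
\end{proof}

Note that the proposition makes no claim about the normal bundle of $F$ inside $S$.

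For the orbifold examples we need two instances of the obstructions in \cite{OW94,BK01}.

\begin{cor}\label{cor:classical}
\leavevmode
\begin{enumerate}
\item A complex line bundle of non-zero degree over $T^2$ admits no metric of non-negative curvature.
\item A vector bundle over $\s^1\times\s^3$ with non-zero first Pontryagin class admits no metric of non-negative curvature.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that the total space $X$ has such a metric. Its soul $S$ is homotopy equivalent to the base, so it carries a non-zero parallel vector field $Z$. The curvature of $TS$ is annihilated by $\iota_Z$, and by Lemma~\ref{lem:flat} so is that of $\nu$. Hence all characteristic forms of $TS$, $\nu$ and $TX|_S$ of top degree vanish.

In case (1), the self-intersection number of a generator of $\H_2(X;\zz)$ is therefore zero. Up to sign, it equals the degree of the line bundle, a contradiction.

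In case (2), we obtain $p_1(TX)=0$. Since the base is parallelizable, this class is the first Pontryagin class of the bundle, again a contradiction.
\end{proof}

\section{K-theory and bundles over orbifolds}\label{sec:orbifolds}

If a compact group $H$ acts on a manifold $N$ with finite isotropy groups, then $N/H$ is an orbifold. Its orbifold fundamental group is the fundamental group of the Borel construction. An $H$-vector bundle $W\to N$ defines an orbifold vector bundle $W/H\to N/H$.

In our examples all non-trivial local groups are $\zz_2$. For any Riemannian metric on such an orbifold, the singular set is locally the fixed point set of an isometric involution. It is therefore a totally geodesic manifold, and it is closed as a subset. So a complete metric of non-negative curvature on the orbifold induces one on each component of its singular set. Our task is to construct bundles whose singular sets violate Corollary~\ref{cor:classical}.

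\subsection{An orbifold structure on the four-sphere}

\begin{proof}[Proof of Theorem~\ref{thm:A}, Part (1)]
Let $\sigma$ be the involution of $N=\s^2\times\s^2$ which reflects both factors in their equators. The orbifold $N/\sigma$ is non-negatively curved and has orbifold fundamental group $\zz_2$. Its underlying space is the double of a product of two hemispheres, which is homeomorphic to $\s^4$. The fixed point set $F$ of $\sigma$ is a torus, with an invariant neighbourhood $F\times D^2$ on which $\sigma$ acts by $-1$ on the second factor.

Let $L$ be a complex line bundle of degree one over $F$, with trivial action. Let $\epsilon$ be the complex sign representation. On $F\times D^2$ consider the equivariant bundle
\[
W_0=L\oplus(L^{-1}\otimes\epsilon).
\]
We claim that $W_0$ is equivariantly isomorphic to $\cc\oplus\epsilon$ over $F\times\partial D^2$. There $\sigma$ acts freely, so both bundles descend to complex bundles of rank two over the three-manifold $(F\times\partial D^2)/\sigma$. They have isomorphic determinants. A complex bundle of rank two over a three-dimensional complex is the sum of its determinant and a trivial line, so the claim follows.

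We can thus extend $W_0$ by $\cc\oplus\epsilon$ to an equivariant bundle $W$ over $N$. The singular set of $W/\sigma$ is the total space of $L$. By Corollary~\ref{cor:classical}(1), $W/\sigma$ admits no metric of non-negative curvature.
\end{proof}

\subsection{Simply connected orbifolds}
Fix $m\geq 1$. Let the circle $T$ act linearly on
\[
N=\s^{2m+1}\times\s^3\times\s^3
\]
with weights $(1,\dots,1,2)$ on the first factor, $(1,2)$ on the second and $(2,2)$ on the third. The only non-trivial isotropy group is $\{\pm1\}$. Its fixed point set is $F=\s^1\times\s^1\times\s^3$. The group $T/\{\pm 1\}$ acts freely on $F$, with quotient
\[
\Sigma\cong\s^1\times\s^3 .
\]

The orbifold $N/T$ has dimension $2m+6$ and singular set $\Sigma$. It is non-negatively curved by O'Neill's formula. Its orbifold fundamental group is trivial, since $N$ is simply connected and $T$ is connected.

For a complex $T$-vector bundle $W$ over $F$, let $\Phi(W)$ be the bundle over $\Sigma$ obtained by dividing the subbundle fixed by $-1$ by $T/\{\pm1\}$. This defines a $\K(\Sigma)$-linear map
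\[
\Phi\colon\K_T(F)\to\K(\Sigma).
\]
Let $\tau$ be the standard character of $T$. Then $\Phi(\tau^j)=0$ for odd $j$. For even $j$, the bundle $\Phi(\tau^j)$ is a line bundle, and it is trivial because $\H^2(\Sigma;\zz)=0$.

\begin{lemma}\label{lem:bundle}
There is a complex $T$-vector bundle $W$ over $N$ with $p_1(\Phi(W|_F))\neq 0$.
\end{lemma}

\begin{proof}
Let $V$ be a complex bundle over $\Sigma$ with $c_2(V)\neq0$, for instance the pull-back of the Hopf bundle along a map $\Sigma\to\s^4$ of degree one. We also regard $V$ as a $T$-bundle over $F$.

The normal bundle of the inclusion $i\colon F\to N$ is a sum of $m+1$ copies of $\tau$. The equivariant Thom homomorphism \cite[Section 3]{Seg68} therefore gives a class $i_!V\in\K_T(N)$ with
\[
i^*i_!V=(1-\tau)^{m+1}\,V .
\]
(Depending on conventions, $\tau$ is replaced by $\tau^{-1}$ here, which makes no difference below.) Consequently
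\[
\Phi(i^*i_!V)=\sum_{j\text{ even}}\binom{m+1}{j}V=2^mV .
\]

By \cite[Proposition 2.4]{Seg68} we can write $i_!V=[W]-[N\times U]$, where $W$ is a $T$-vector bundle and $U$ is a representation of $T$. The bundle $\Phi(F\times U)$ is trivial, so $\Phi(W|_F)$ is stably isomorphic to $2^mV$. Its first Pontryagin class is $-2^{m+1}c_2(V)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, Part (2)]
Let $E=W/T$, with $W$ as in Lemma~\ref{lem:bundle}. The singular set of the orbifold $qE\oplus\rr^k$ is the total space of the vector bundle $q\,\Phi(W|_F)\oplus\rr^k$ over $\s^1\times\s^3$. For $q>0$ this bundle has non-zero first Pontryagin class. The claim follows from Corollary~\ref{cor:classical}(2).
\end{proof}

\section{Equivariant cohomology of souls}\label{sec:cohomology}

We use the Localization Theorem in the following form \cite[Chapter 3]{AP93}. If a torus $T$ acts smoothly on a closed manifold $S$, then the kernel and the cokernel of the restriction
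\[
\H_T^*(S)\to\H_T^*(S^T)
\]
are torsion modules over $\H^*(\B T)$. The action is called \textbf{equivariantly formal} if $\H_T^*(S)\to\H^*(S)$ is surjective. In that case $\H_T^*(S)$ is free, and any homogeneous lifts of a basis of $\H^*(S)$ form a basis of it. The restriction to $S^T$ is then injective, and $\dim\H^*(S^T)=\dim\H^*(S)$.

\subsection{Products of three-spheres}
Let $X$ and $S$ be as in Theorem~\ref{thm:B}, and call the circle $T$. Then $S$ is simply connected of dimension $3r$, and
\[
\H^*(S)=\Lambda\langle x_1,\dots,x_r\rangle,\qquad \deg x_i=3 .
\]
We write $\H^*(\B T)=\rr[t]$.

Suppose first that $F=S^T$ is non-empty. Then $\rr[t]$ injects into $\H_T^*(S)$, so the classes $x_i$ transgress to zero in the Borel fibration. We choose lifts of them and denote these by the same letters. The Leray--Hirsch theorem gives
\[
\H_T^*(S)=\rr[t]\otimes\Lambda\langle x_1,\dots,x_r\rangle .
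\]
Restricting to $F$ and setting $t=1$, we obtain from the Localization Theorem an isomorphism of $\zz_2$-graded algebras
\[
\rho\colon\Lambda\langle x_1,\dots,x_r\rangle\longrightarrow\H^*(F),
\qquad \rho(x_i)\in\H^1(F)\oplus\H^3(F).
\]
The algebra on the left is local, so $F$ is connected. This description of the fixed point set is classical; see \cite{AP93}. What we need is the position of the basic classes within it.

\begin{lemma}\label{lem:top}
Every element of $\rho^{-1}(B(F))$ has coefficient zero at the monomial $x_1\cdots x_r$.
\end{lemma}

\begin{proof}
Let $a=b_1(F)$. If $a=0$, then $\rho(x_1\cdots x_r)$ lies in $\H^{3r}(F)$. This group is zero, because the action is non-trivial and hence $\dim F<3r$. As $\rho$ is injective, we conclude that $a\geq 1$.

Let $Q$ be the graded vector space of indecomposables of $\H^*(F)$. The classes of the elements $\rho(x_i)$ form a basis of $Q$. Hence $Q$ has dimension $r$ and is concentrated in degrees one and three. By Lemma~\ref{lem:splitting},
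\[
\H^*(F)=\Lambda\langle y_1,\dots,y_a\rangle\otimes B(F),
\]
and $B(F)$ has no elements of degree one. So $B(F)$ is generated in degree three. Its degree three part has a basis $z_{a+1},\dots,z_r$, and
\[
\H^3(F)=\Lambda^3\langle y_1,\dots,y_a\rangle\oplus\langle z_{a+1},\dots,z_r\rangle .
\]

A linear change of the $x_i$ only rescales the monomial $x_1\cdots x_r$. After such a change we may assume that
\[
\rho(x_i)=y_i+\gamma_i\quad(i\leq a),\qquad
\rho(x_j)=z_j+\gamma_j\quad(j>a),
\]
with all $\gamma_i,\gamma_j\in\Lambda^3\langle y_1,\dots,y_a\rangle$. Thus $\rho$ maps $\Lambda\langle x_1,\dots,x_a\rangle$ injectively into $\Lambda\langle y_1,\dots,y_a\rangle$, and by a dimension count it maps onto it. It follows that
\[
z_j=\rho(x_j-e_j)\qquad\text{for some } e_j\in\Lambda\langle x_1,\dots,x_a\rangle .
\]

Therefore $\rho^{-1}(B(F))$ is spanned by the products $\prod_{j\in J}(x_j-e_j)$ with $J\subset\{a+1,\dots,r\}$. A monomial in such a product can contain all of $x_{a+1},\dots,x_r$ only if $J=\{a+1,\dots,r\}$ and no factor $e_j$ is used. It is then equal to $x_{a+1}\cdots x_r$. Since $a\geq1$, this is not the top monomial.
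\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $c\in\H^{3r}(S)$ be a polynomial in the Pontryagin classes and the Euler class of $\nu$. Let $c_T$ be the same polynomial in the equivariant classes. We show that $c=0$.

If $S^T$ is empty, then $\H_T^*(S)$ is a torsion module. The $\rr[t]$-linear integration map $\H_T^*(S)\to\rr[t]$ is then zero, so $\int_Sc=\int_Sc_T=0$.

If $S^T$ is non-empty, write
\[
c_T=\sum_I c_I\,t^{3(r-|I|)/2}\,x_I,\qquad c_I\in\rr,
\]
where $I$ runs over the subsets of $\{1,\dots,r\}$ with $r-|I|$ even. Then $c=c_{\{1,\dots,r\}}\,x_1\cdots x_r$. By Proposition~\ref{prop:basic}, the element $\rho(\sum_Ic_Ix_I)$ is basic. Lemma~\ref{lem:top} gives $c=0$. This proves the first assertion.

Now let $X$ be one of the manifolds in (1) or (2), with a metric of non-negative curvature, and let $H$ be a compact connected group of isometries. Choose an $H$-invariant soul $S$ by Theorem~\ref{thm:soul}. Suppose that $H$ does not fix $S$ pointwise. The circle subgroups generate a dense subgroup of $H$, so one of them acts non-trivially on $S$, and the first assertion applies.

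In case (1), the soul is homotopy equivalent to $(\s^3)^4$. Hence it has signature zero and $\H^4(S)=\H^8(S)=0$. The Signature Theorem gives $p_3(TS)=0$, and therefore
\[
p_3(TX)|_S=p_3(TS)+p_3(\nu)=0 .
\]
On the other hand, $(\s^3)^4$ is parallelizable, so $p_3(TX)=q\,p_3(E)\neq 0$. This is a contradiction.

In case (2), we compute the self-intersection number of a generator of $\H_6(X;\zz)$ in two ways. Up to sign, it is both the Euler number of the given bundle and the Euler number of $\nu$. The first is non-zero and the second vanishes, again a contradiction.
\end{proof}

\begin{rem}
In particular, let a circle act on one of the bundles in Theorem~\ref{thm:B} by bundle automorphisms, covering a non-trivial action on the base. Then it preserves no metric of non-negative curvature. Indeed, its fixed point set in $X$ is homotopy equivalent to its fixed point set in the base, which has smaller dimension than the base. By Theorem~\ref{thm:soul}(2), the circle cannot fix a soul pointwise.
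\end{rem}

\subsection{Symmetric spaces}
Let $M=G/K$ and $T\subset K$ be as in Theorem~\ref{thm:C}, and put $c=\rk G-\rk K$. We need three known facts.
\begin{enumerate}
\item[(a)] The centralizer of $T$ in $G$ is a maximal torus $T_G$ of $G$ \cite[Chapter X]{Hel78}.
\item[(b)] The actions of $K$ and $T$ on $M$ are equivariantly formal \cite{Goe12}.
\item[(c)] The algebra $\H^*(M)$ is the tensor product of $\H_0(M)$ and an exterior algebra on $c$ generators of odd degree \cite[Chapters X and XI]{GHV76}.
\end{enumerate}

By (a), the tangent space of $M^T$ at any point is spanned by the action fields of $T_G$. So each component $F$ of $M^T$ is an orbit of $T_G$. The stabilizer is an abelian subgroup of a conjugate of $K$ and contains the maximal torus $T$ of that conjugate, hence equals $T$. Thus $F\cong T_G/T$ is a torus of dimension $c$.

Let $\ell$ be the number of components of $M^T$. By (b), $\dim\H^*(M)=2^c\ell$. Together with (c) this gives
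\[
\dim\H_0(M)=\ell .
\]

\begin{lemma}\label{lem:constant}
Let $C\subset\H_T^*(M)$ be the submodule of those classes whose restriction to every component $F$ of $M^T$ lies in $\H^*(\B T)\otimes\H^0(F)$. Then the image of $C$ in $\H^*(M)$ is $\H_0(M)$.
\end{lemma}

\begin{proof}
We first show that the image of $\H_G^*(M)=\H^*(\B K)$ in $\H_T^*(M)$ lies in $C$. The restriction $\H_G^*(M)\to\H_T^*(F)$ factors through $\H_{T_G}^*(F)$. As $F\cong T_G/T$, the map $\H^*(\B T_G)\to\H_{T_G}^*(F)$ is surjective. The image of $\H^*(\B T_G)$ in $\H_T^*(F)$ is $\H^*(\B T)\otimes\H^0(F)$, as required.

We can therefore lift a homogeneous basis of $\H_0(M)$ to elements $\alpha_1,\dots,\alpha_\ell\in C$. By (b), these extend to a basis of the free module $\H_T^*(M)$. So they span a direct summand $A$ of rank $\ell$.

Restriction to $M^T$ embeds $C$ in $\H^*(\B T)^\ell$, so $C$ has rank at most $\ell$. Hence $C/A$ is a torsion submodule of the free module $\H_T^*(M)/A$. We conclude that $C=A$.
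\end{proof}

\begin{prop}\label{prop:symmetric}
Let $T$ act isometrically on an open manifold of non-negative curvature, with invariant soul $S$ and normal bundle $\nu$. If $f\colon S\to M$ is a $T$-homotopy equivalence, then the Pontryagin classes of $\nu$ lie in $f^*\H_0(M)$.
\end{prop}

\begin{proof}
The map $f$ restricts to a homotopy equivalence $S^T\to M^T$. So every component $F$ of $S^T$ is homotopy equivalent to a torus, and $B(F)=\H^0(F)$ by Lemma~\ref{lem:splitting}. By Proposition~\ref{prop:basic}, the equivariant Pontryagin classes of $\nu$ lie in $f^*C$. Now apply Lemma~\ref{lem:constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(3)$\Rightarrow$(1). By Proposition~\ref{prop:symmetric}, the total Pontryagin class satisfies $p(E)^q\in\H_0(M)$. As $p(E)^q-1$ is nilpotent, $p(E)$ is a polynomial in $p(E)^q$ with rational coefficients. So $p(E)\in\H_0(M)$.

(1)$\Rightarrow$(2). This is the argument of \cite{AGZ22}. The Chern character $\ch(E\otimes\cc)$ is a rational class in $\H_0(M)$. In any bounded range of degrees, the Chern characters of the representations of $K$ span $\H^*(\B K;\qq)$ \cite{AH61}. Since $\ch$ is injective on $\K(M)\otimes\qq$, some positive multiple of $E\otimes\cc$ equals $V_1-V_2$ in $\K(M)$, where $V_1$ and $V_2$ are homogeneous.

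The bundle $V_2$ has a homogeneous complement in a trivial bundle \cite[Proposition 2.4]{Seg68}. Hence a stabilization of that multiple of $E\otimes\cc$ is homogeneous. Forgetting the complex structure gives (2).

(2)$\Rightarrow$(3). A homogeneous bundle $G\times_KV$ inherits from $G\times V$ a $G$-invariant metric of non-negative curvature, with the zero section as a soul. Take $f$ to be the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $M=\s^3\times\s^5$ as the symmetric space $G/K$ with $G=Spin(4)\times Spin(6)$ and $K=Spin(3)\times Spin(5)$. Here $c=2$ and $\dim\H^*(M)=4$, so $\H_0(M)=\H^0(M)$ by (c).

There is a real bundle over $M$ with $p_2\neq 0$, pulled back from $\s^8$. By \cite[Section 2]{AGZ22}, if $\H_K^{\mathrm{even}}(M;\qq)\to\H^{\mathrm{even}}(M;\qq)$ is surjective, then every real bundle over $M$ has a positive multiple that is stably a $K$-vector bundle. The hypothesis holds by (b). We obtain a $K$-vector bundle $E$ with $p_2(E)\neq0$.

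Suppose that $X=qE\oplus\rr^k$ has a $T$-invariant metric of non-negative curvature. By Theorem~\ref{thm:soul}(2), it has an invariant soul $S$ that is $T$-homotopy equivalent to $M$. Proposition~\ref{prop:symmetric} gives $p_2(\nu)=0$. Since $\H^4(S)=0$, the Signature Theorem gives $p_2(TS)=0$. Hence $p_2(TX)=0$. But $M$ is stably parallelizable, so $p_2(TX)=q\,p_2(E)\neq 0$, a contradiction.
\end{proof}

\end{document}
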